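\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}

\begin{document}
\title{A short proof of Kalvin's determinant formula for constant curvature spheres with three conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kalvin's closed formula for the determinant of the Friedrichs Laplacian on a flat, spherical, or hyperbolic sphere with three conical singularities. When the cone angles vary and the area stays fixed, only the vertices contribute to the variation of the determinant. This gives the determinant up to one unknown function of one angle, which is then read off from a family of metrics with known spectrum. The proof uses no gluing formula, no Polyakov formula for singular metrics, and no determinant of a finite cone.
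\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Kalvin~\cite{K23} expressed the determinant of the Laplacian on a constant curvature sphere with three conical singularities in terms of the cone angles and the area. His formula is the input for later evaluations on triangulated spheres~\cite{KBelyi} and on geodesic triangles~\cite{KPoly}.

The proof in~\cite{K23} starts from the singular Polyakov--Alvarez and gluing formulas of~\cite{K21}. These rest in turn on the Burghelea--Friedlander--Kappeler formula~\cite{BFK}, on heat trace asymptotics for cone differential operators, and on Spreafico's determinant of a finite cone~\cite{Spr}. The resulting expression contains the Liouville action, which is evaluated by a second argument. The metric itself is built from Schwarz triangle functions, with the three signs of curvature treated separately.

The proof below needs none of these steps. We differentiate the determinant with respect to the angles. Away from the vertices the short time diagonal of the heat kernel is constant, up to an exponentially small error, so it contributes nothing when the area is fixed. At a vertex, scaling gives the contribution up to a term that depends only on the angle there. We do not compute that term: the spherical metrics with angles $(2\pi\alpha,\pi,\pi)$ have an explicit spectrum, and they determine it. The metric is given, for all three signs of curvature, by one convergent integral. The main analytic inputs are the Gaussian upper bound for heat kernels and first order perturbation theory of eigenvalues.

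Several of the ideas have precedents. Differentiating $\zeta'(0)$ under a conformal change is the usual way to prove Polyakov's formula for smooth metrics~\cite{OPS}. For flat metrics, variation of the angles appears in the work of Aurell and Salomonson~\cite{AS} and of Aldana, Kirsten, and Rowlett~\cite{AR,AKR}. Closest to our approach are the papers of Kokotov and Korikov~\cite{KK1,KK2}, who treat flat polyhedra in this way and evaluate the vertex terms by contour integrals. The localization of the heat kernel is Kac's principle of not feeling the boundary~\cite{Kac}. Determinants of spherical lunes and half-lunes were computed through the Barnes zeta function by Dowker~\cite{Dow}. The integral for the metric is of Dotsenko--Fateev type~\cite{DF}, and in the hyperbolic case it is an instance of Thurston's area form~\cite{Th}. The differential equations for the Liouville action are due to A.~and Al.~Zamolodchikov~\cite{ZZ}. All statements in Subsection~\ref{Main} are Kalvin's; our contribution is the proof.

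Section~\ref{Det} finds the determinant up to the unknown function. Section~\ref{Sph} identifies that function and completes the proof of the main theorem. Sections~\ref{Liou} and~\ref{Stat}, which the main theorem does not need, recover the results of~\cite{K23} on the Liouville action and on stationary points. The metric is constructed in Appendix~\ref{App}.

\subsection{Preliminaries and main results}\label{Main}

Let $\beta_1,\beta_2,\beta_3$ be the orders of the singularities, and let $|\beta|=\beta_1+\beta_2+\beta_3$. Put
$$
a_j=\beta_j+1,\qquad \sigma_0=1+\frac{|\beta|}2,\qquad \sigma_j=\beta_j-\frac{|\beta|}2,\qquad j=1,2,3.
$$
The cone angles are $2\pi a_j$, and
$$
a_j=\sigma_0+\sigma_j,\qquad \sigma_0+\sigma_1+\sigma_2+\sigma_3=1.
$$
Sums and products over $j$ always run over $1,2,3$. The vector $a=(a_1,a_2,a_3)$ ranges over the open convex set
$$
\mathcal A=\{a:\ 0<a_j<1,\ \sigma_j>0\ \text{ for } j=1,2,3\}.
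$$
For $a\in\mathcal A$ and any three distinct points of $\Cb$, there is exactly one conformal metric $g$ of unit area and constant curvature with singularities of orders $\beta_j$ at these points~\cite{Pic,Tr86,Tr91,LT}. Its curvature is $K=4\pi\sigma_0$. After a M\"obius transformation the vertices are $0,1,\infty$.

Let $\Delta$ be the Friedrichs Laplacian of $g$, with eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. Set $\zeta(s)=\sum_{k\geq1}\lambda_k^{-s}$ and $\det\Delta=e^{-\zeta'(0)}$. The Laplacian $\Delta^S$ of the metric $Sg$, which has area $S$, has zeta function $S^s\zeta(s)$.

We write $\zeta_R$, $\zeta_H$, and $\zeta_B(s;\alpha,1,1)=\sum_{m,n\geq0}(\alpha m+n+1)^{-s}$ for the Riemann, Hurwitz, and Barnes zeta functions. A prime on a zeta function is the derivative in $s$. Let
$$
\gamma(x)=\frac{\Gamma(x)}{\Gamma(1-x)},\qquad Z(x)=\zeta_H'(-1,x)+\zeta_H'(-1,1-x).
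$$
With $N>0$ and $\{j,k,l\}=\{1,2,3\}$, define
\begin{gather}
N^2=\pi\frac{\Gamma(1+\sigma_0)}{\Gamma(1-\sigma_0)}\prod_j\gamma(\sigma_j),\qquad
c_j=\log\frac{N}{\pi\gamma(a_j)\gamma(\sigma_k)\gamma(\sigma_l)},\label{cj}\\
\begin{aligned}
\Lambda={}&\zeta_H'(-1,1+\sigma_0)+\zeta_H'(-1,1-\sigma_0)+\sum_j\bigl(Z(\sigma_j)-Z(a_j)\bigr)\\
&-\sigma_0(2+\log\pi)-2\zeta_R'(-1),
\end{aligned}\label{Lam}\\
P=\frac16\sum_j\Bigl(a_j-\frac1{a_j}\Bigr)c_j-\frac\Lambda3,\label{P}\\
\mathcal C(\beta)=2\zeta_B'(0;\beta+1,1,1)-2\zeta_R'(-1)-\frac{\beta^2\log2}{6(\beta+1)}-\frac\beta{12}+\frac12\log(\beta+1).\notag
\end{gather}

\begin{theorem}[Closed formula for the determinant]\label{T}
Let $a\in\mathcal A$ and $S>0$. Then $\zeta$ is regular at zero,
\begin{equation}\label{z0}
\zeta(0)=\frac1{12}\sum_j\Bigl(a_j+\frac1{a_j}\Bigr)-\frac76,
\end{equation}
and
\begin{equation}\label{main}
\begin{aligned}
\log\det\Delta^S={}&P-\frac{|\beta|+1}6-\sum_j\mathcal C(\beta_j)-\zeta(0)\log S\\
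&-\frac43\log2-4\zeta_R'(-1)-\log\pi .
\end{aligned}
\end{equation}
\end{theorem}

This is~\cite[Corollary 1.3]{K23}, written symmetrically in the three angles. The form given there uses a coordinate $y$ in which the vertices are $(p_1,p_2,p_3)=(-1,0,1)$. Write $g=e^{2\varphi}|dy|^2$, with
$$
\varphi=\beta_j\log|y-p_j|+\varphi_j+o(1)\ \text{ at }p_j,\qquad
\varphi=-2\log|y|+\varphi_\infty+o(1)\ \text{ at }\infty .
$$
The Liouville action $\mathcal S$ and the functional $\mathcal H$ of~\cite{K23} are defined by
\begin{gather*}
\mathcal S=K\Bigl(\int\varphi\,dA-1\Bigr)+2\pi\sum_j\beta_j\varphi_j+4\pi\varphi_\infty,\\
\log\mathcal H=2\sum_j\Bigl(a_j-\frac1{a_j}\Bigr)\varphi_j,
\end{gather*}
where $dA$ is the area element of $g$.

\begin{proposition}[Liouville action]\label{PL}
With $(\epsilon_1,\epsilon_2,\epsilon_3)=(-1,1,-1)$, we have
\begin{equation}\label{SL}
\varphi_j=c_j+\epsilon_ja_j\log2,\qquad
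\frac{\mathcal S}{4\pi}=\Lambda+\frac{\log2}2\sum_j\epsilon_j(a_j^2-1).
\end{equation}
Consequently $P=-\frac1{12\pi}(\mathcal S-\pi\log\mathcal H)$.
\end{proposition}

The second equality in~\eqref{SL} is~\cite[Theorem 1.2]{K23}. Inserting the last expression for $P$ in~\eqref{main} gives the anomaly formula~\cite[Theorem 1.1]{K23}. The remaining result is~\cite[Theorem 1.4]{K23}.

\begin{corollary}[Stationary points]\label{CS}
Fix $|\beta|\in(-3,0)$ and $S>0$. Then $\beta_1=\beta_2=\beta_3$ is a stationary point of $\log\det\Delta^S$. It is a strict local minimum if $S\leq S_0$, for some $S_0=S_0(|\beta|)>0$.
\end{corollary}

\section{Determinant of Laplacian}\label{Det}

This section proves Theorem~\ref{T} up to a function of one variable.

\begin{proposition}\label{PU}
The function $\zeta$ is regular at zero and satisfies~\eqref{z0}. There is a function $U:(0,1)\to\mathbb R$ such that
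$$
\log\det\Delta=P+\sum_jU(a_j)\qquad\text{for all }a\in\mathcal A.
$$
\end{proposition}

The proof follows two lemmas on heat kernels. Throughout, $a$ stays in a compact subset of $\mathcal A$ and all estimates are uniform in $a$. The constants $C>0$ and $\eta\in(0,1)$ may change from line to line.

\subsection{Heat kernel near the vertices}

Use the coordinates $z_1=z$, $z_2=1-z$, $z_3=1/z$ at the vertices. By Proposition~\ref{PM}, $g=e^{2\phi}|dz_j|^2$ with
\begin{equation}\label{as}
\phi=(a_j-1)\log|z_j|+c_j+O(|z_j|^\eta),
\end{equation}
and this expansion may be differentiated in $a$. In terms of $r_j=e^{c_j}|z_j|^{a_j}/a_j$ and $\theta=\arg z_j$, it says that
\begin{equation}\label{cone}
g=\bigl(1+O(r_j^\eta)\bigr)\bigl(dr_j^2+a_j^2r_j^2\,d\theta^2\bigr).
\end{equation}
Taking $r_je^{i\theta}$ as charts, we see that $(\Cb,g)$ is uniformly bi-Lipschitz to the round sphere. In particular, $k/C\leq\lambda_k\leq Ck$ by the min-max principle.

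Let $M_K$ be the complete simply connected surface of curvature $K$, and let $\rho(x)$ be the distance from $x$ to the nearest vertex. For large $C$,
\begin{equation}\label{ball}
\text{the ball $B(x,\rho(x)/C)$ is isometric to a ball in $M_K$.}
\end{equation}
Otherwise there would be a simple geodesic loop at $x$ of length at most $2\rho(x)/C$. By the bi-Lipschitz property it would bound a disk of area $O(C^{-2})$ with no vertex inside. But such a disk has total curvature at least $\pi$, by Gauss--Bonnet.

We use the Gaussian upper bound in the following form~\cite{Aro,SC}. The heat kernel of a surface that is bi-Lipschitz to some $M_K$ satisfies
\begin{equation}\label{G}
p_t(x,x')\leq Ct^{-1}e^{-d(x,x')^2/Ct},\qquad 0<t\leq1,
\end{equation}
where $C$ depends only on the bi-Lipschitz constant and on a bound for $|K|$. This covers $(\Cb,g)$, the surfaces $M_K$, and the infinite flat cones.

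\begin{lemma}\label{L1}
Let two surfaces satisfying~\eqref{G} have a relatively compact domain $\Omega$ in common, on which their metrics are $g$ and $\tilde g=\kappa g$ with $|\kappa-1|\leq\delta\leq1/2$. If $x\in\Omega$ is a regular point and $d(x,\partial\Omega)\geq R$, then their heat kernels satisfy
$$
t\,|p_t(x,x)-\tilde p_t(x,x)|\leq C\bigl(\delta+e^{-R^2/Ct}\bigr),\qquad 0<t\leq1 .
$$
\end{lemma}

\begin{proof}
For $R^2\leq t$ this follows from~\eqref{G}, so let $R^2>t$. Let $u_\tau$ and $v_\tau$ be the Dirichlet heat kernels of $(\Omega,g)$ and $(\Omega,\tilde g)$ with pole $x$. By the maximum principle,
$$
0\leq p_t(x,x)-u_t(x)\leq\sup_{\tau\leq t,\ x'\in\partial\Omega}p_\tau(x,x')\leq Ct^{-1}e^{-R^2/Ct},
$$
and likewise for $\tilde p$ and $v$. It remains to show that $u_t(x)-v_t(x)=O(\delta/t)$.

Both $u_\tau$ and $v_\tau$ have mass at most one and are bounded by $C/\tau$. Their time derivatives $u'_\tau$ and $v'_\tau$ are bounded by $C/\tau^2$, by~\eqref{G} and the spectral theorem. The two metrics have the same Dirichlet integral, so
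$$
\int u'_\tau v_{t-\tau}\,dA=-\int\nabla u_\tau\cdot\nabla v_{t-\tau}\,dA=\int u_\tau v'_{t-\tau}\,\kappa\,dA .
$$
Hence, for $0<\tau\leq t/2$,
$$
\frac d{d\tau}\int u_\tau v_{t-\tau}\,dA=\int u_\tau v'_{t-\tau}(\kappa-1)\,dA=O(\delta/t^2).
$$
Integration in $\tau$ gives $v_t(x)=\int u_{t/2}v_{t/2}\,dA+O(\delta/t)$. Exchanging the two metrics gives $u_t(x)=\int u_{t/2}v_{t/2}\,\kappa\,dA+O(\delta/t)$. These two integrals differ by $O(\delta/t)$.
\end{proof}

On $M_K$ the diagonal of the heat kernel is a constant
$$
k_t=\frac1{4\pi t}+\frac K{12\pi}+O(t).
$$
On the flat cone $dr^2+\alpha^2r^2d\theta^2$, scaling shows that the diagonal has the form
$$
\frac1{4\pi t}+\frac1tE_\alpha\Bigl(\frac r{\sqrt t}\Bigr).
$$
Comparison with the plane by Lemma~\ref{L1} gives $|E_\alpha(r)|\leq Ce^{-r^2/C}$. So we can define
$$
h(\alpha)=2\pi\alpha\int_0^\infty E_\alpha(r)\,r\,dr,\qquad
h_1(\alpha)=2\pi\alpha\int_0^\infty E_\alpha(r)\,r\log r\,dr .
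$$
Both functions are continuous, because separation of variables gives the Bessel series $1+4\pi E_\alpha(r)=\alpha^{-1}e^{-r^2/2}\sum_{m\in\mathbb Z}I_{|m|/\alpha}(r^2/2)$. The value
\begin{equation}\label{h}
h(\alpha)=\frac1{12}\Bigl(\frac1\alpha-\alpha\Bigr)
\end{equation}
is classical~\cite{Ch} and is rederived in Remark~\ref{Rh}. The value of $h_1$ will not be needed.

\begin{lemma}\label{L2}
Let $\psi$ be bounded away from the vertices, and let $\psi=A_j\log r_j+B_j+O(r_j^\eta)$ at the $j$-th vertex. Then, as $t\to0$,
\begin{multline*}
\int\psi(x)\,p_t(x,x)\,dA=k_t\int\psi\,dA\\
+\sum_j\Bigl[\Bigl(B_j+\frac{A_j}2\log t\Bigr)h(a_j)+A_jh_1(a_j)\Bigr]+O(t^\eta).
\end{multline*}
\end{lemma}

\begin{proof}
By~\eqref{ball} and Lemma~\ref{L1} with $\delta=0$,
$$
t\,|p_t(x,x)-k_t|\leq Ce^{-\rho(x)^2/Ct}.
$$
So, with an error $O(t)$, the integral of $\psi\,(p_t(x,x)-k_t)$ can be restricted to the three disks $r_j\leq\sqrt t\,|\log t|$. For $x$ in such a disk, compare $g$ with the flat cone in~\eqref{cone} on $\Omega=\{r_j<t^{1/4}\}$. Lemma~\ref{L1} applies with $\delta=O(t^{\eta/4})$ and $R=t^{1/4}/C$, and gives
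$$
t\,\bigl(p_t(x,x)-k_t\bigr)=E_{a_j}\bigl(r_j/\sqrt t\bigr)+O(t^{\eta/4}).
$$
The integral of $1+|\log r_j|$ over the disk is $O(t|\log t|^3)$. Hence this error, together with the remainders in $\psi$ and in~\eqref{cone}, contributes $O(t^{\eta/4}|\log t|^3)$. In the main term, substitute $r_j=r\sqrt t$ and extend the integral to all $r>0$.
\end{proof}

\subsection{Variation of the angles}

\begin{proof}[Proof of Proposition~\ref{PU}]
Lemma~\ref{L2} with $\psi=1$ gives
$$
\Tr e^{-t\Delta}=\frac1{4\pi t}+\frac{\sigma_0}3+\sum_jh(a_j)+O(t^\eta).
$$
By the Mellin transform, $\zeta$ continues to $\Re s>-\eta$ with its only pole at $s=1$, and
\begin{equation}\label{z0h}
\zeta(0)=\frac{\sigma_0}3+\sum_jh(a_j)-1 .
\end{equation}
In view of~\eqref{h}, this is~\eqref{z0}.

Now let $a=a(\tau)$, $0\leq\tau\leq1$, be a segment in $\mathcal A$, and let a dot denote $\partial_\tau$. The function $\dot\phi$ does not depend on the coordinate. Since the area is fixed,
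\begin{equation}\label{mean}
\int\dot\phi\,dA=0 .
\end{equation}
By~\eqref{as}, $\dot\phi$ satisfies the hypothesis of Lemma~\ref{L2} with
$$
A_j=\frac{\dot a_j}{a_j},\qquad B_j=\dot c_j+(\log a_j-c_j)\frac{\dot a_j}{a_j}.
$$

The Dirichlet integral is conformally invariant and points have zero capacity. So the form domain of $\Delta$ is the usual Sobolev space $H^1(\Cb)$ for every $\tau$. By Proposition~\ref{PM}, the density of $dA$ relative to the round metric is an analytic function of $\tau$ with values in $L^q$, for some $q>1$. Equip $H^1/\{\text{constants}\}$ with the Dirichlet norm. On this fixed space the form $\int u^2dA-(\int u\,dA)^2$ defines an analytic family of compact selfadjoint operators, with eigenvalues $1/\lambda_k$.

By Rellich's theorem~\cite[Chapter VII]{Kato}, each $\lambda_k$ is therefore continuous and piecewise analytic in $\tau$. Outside a countable set of $\tau$,
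$$
\dot\lambda_k=-2\lambda_k\int\dot\phi\,u_k^2\,dA
$$
for a suitable orthonormal basis of real eigenfunctions $u_k$. From~\eqref{G} we have $u_k^2\leq C\lambda_k$, so the last integral is $O(k)$. For $\Re s>2$ we may thus sum over $k$ and obtain
\begin{equation}\label{var}
\zeta(s)\Big|_{\tau=0}^{\tau=1}=\frac{2s}{\Gamma(s)}\int_0^1\!\!\int_0^\infty t^{s-1}W(t)\,dt\,d\tau,\qquad
W(t)=\int\dot\phi\;p_t(x,x)\,dA .
\end{equation}
The zero mode does not contribute to $W$, by~\eqref{mean}, so $W$ decays exponentially as $t\to\infty$. Again by~\eqref{mean}, the term with $k_t$ in Lemma~\ref{L2} vanishes. Therefore $W(t)=A\log t+B+O(t^\eta)$ as $t\to0$, where
$$
A=\frac12\sum_jA_jh(a_j),\qquad B=\sum_j\bigl(B_jh(a_j)+A_jh_1(a_j)\bigr).
$$
The inner integral in~\eqref{var} is then $-As^{-2}+Bs^{-1}$ plus a function that is holomorphic and bounded near $s=0$, uniformly in $\tau$. Also $s/\Gamma(s)=s^2(1+\gamma_Es+\cdots)$, where $\gamma_E$ is Euler's constant. Comparing the coefficients of $s$, we find that the increment of $\log\det\Delta$ is the integral over $\tau$ of
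\begin{equation}\label{dlog}
2\gamma_EA-2B=\sum_j\Bigl[\frac16\Bigl(a_j-\frac1{a_j}\Bigr)\Bigl(\dot c_j-c_j\frac{\dot a_j}{a_j}\Bigr)+f(a_j)\dot a_j\Bigr].
\end{equation}
Here $f(\alpha)=\bigl((\gamma_E-2\log\alpha)h(\alpha)-2h_1(\alpha)\bigr)/\alpha$ is a continuous function of one angle.

It remains to integrate~\eqref{dlog}. The identity $\partial_x\zeta_H(s,x)=-s\zeta_H(s+1,x)$ and Lerch's formula give
$$
\partial_x\zeta_H'(-1,x)=x-\tfrac12+\log\Gamma(x)-\tfrac12\log2\pi .
$$
Apply this to~\eqref{Lam}, noting that $\partial_{a_j}\sigma_0=\partial_{a_j}\sigma_j=\frac12$ and $\partial_{a_j}\sigma_k=\partial_{a_j}\sigma_l=-\frac12$. The logarithms add up to $c_j$. The other terms add up to $(\sigma_0+\sigma_j-\sigma_k-\sigma_l+\frac12)-(2a_j-1)-1=-\frac12$. Thus
\begin{equation}\label{dLam}
\partial_{a_j}\Lambda=c_j-\tfrac12 .
\end{equation}
Since
$$
\Bigl(a_j-\frac1{a_j}\Bigr)\Bigl(\dot c_j-c_j\frac{\dot a_j}{a_j}\Bigr)
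=\frac d{d\tau}\Bigl[\Bigl(a_j-\frac1{a_j}\Bigr)c_j\Bigr]-2c_j\dot a_j,
$$
the expression~\eqref{dlog} equals $\dot P+\sum_j(f(a_j)-\frac16)\dot a_j$. Let $U$ be a primitive of $f-\frac16$. Then $\log\det\Delta-P-\sum_jU(a_j)$ is constant on the convex set $\mathcal A$. Adding a constant to $U$ makes it zero.
\end{proof}

\section{Determinant for a family of spherical metrics}\label{Sph}

The points $a=(\alpha,\frac12,\frac12)$ with $0<\alpha<1$ lie in $\mathcal A$, since for them $\sigma_0=\sigma_1=\alpha/2$ and $\sigma_2=\sigma_3=(1-\alpha)/2$.

\begin{lemma}\label{L3}
For $a=(\alpha,\frac12,\frac12)$ we have $\zeta(0)=\frac1{12}(\alpha+\frac1\alpha)-\frac34$ and
\begin{equation}\label{fam}
\log\det\Delta=-2\zeta_B'(0;\alpha,1,1)+\frac\alpha4-\frac1{12}\Bigl(\alpha+\frac1\alpha\Bigr)\log\frac\alpha{2\pi}-\frac34\log(2\pi\alpha).
\end{equation}
\end{lemma}

\begin{proof}
Take the quotient of the spindle $d\vartheta^2+\alpha^2\sin^2\vartheta\,d\theta^2$ by the half-turn $(\vartheta,\theta)\mapsto(\pi-\vartheta,-\theta)$. It is a sphere of curvature one and area $2\pi\alpha$, with cone angles $2\pi\alpha,\pi,\pi$. By uniqueness it is $(\Cb,2\pi\alpha g)$.

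The spindle has the complete system of finite energy eigenfunctions
$$
e^{\pm im\theta}\sin^\mu\vartheta\;P_n^{(\mu,\mu)}(\cos\vartheta),\qquad \mu=m/\alpha,\quad m,n\geq0,
$$
where $P_n^{(\mu,\mu)}$ are the Jacobi polynomials. The eigenvalues are $\nu(\nu+1)$ with $\nu=n+\mu$. The half-turn exchanges $\pm m$ and multiplies by $(-1)^n$. So the nonzero spectrum of the quotient is given by
$$
\nu=n+m/\alpha\quad(m\geq1,\ n\geq0)\qquad\text{and}\qquad\nu=2,4,6,\dots,
$$
with one eigenfunction for each entry. Its zeta function is
$$
(2\pi\alpha)^s\zeta(s)=\sum_\nu\nu^{-s}(\nu+1)^{-s}=\frac12Y(2s)-\frac12\sum_\nu\bigl(\nu^{-s}-(\nu+1)^{-s}\bigr)^2,
$$
where
$$
Y(s)=\sum_\nu\bigl(\nu^{-s}+(\nu+1)^{-s}\bigr)=2\alpha^s\zeta_B(s;\alpha,1,1)+(1-\alpha^s)\zeta_R(s)-1 .
$$
For bounded $s$, each square equals $s^2\nu^{-2s-2}(1+O(1/\nu))$. The number of $\nu\leq x$ is $\alpha x^2/2+O(x)$. Hence the sum of squares continues to $s=0$, and there it is $\alpha s/2+O(s^2)$. Thus
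$$
\zeta(0)=\tfrac12Y(0),\qquad \zeta'(0)+\zeta(0)\log(2\pi\alpha)=Y'(0)-\alpha/4 .
$$
The value $\zeta_B(0;\alpha,1,1)=\frac1{12}(\alpha+\frac1\alpha)-\frac14$ is the constant term of $(1-e^{-\alpha t})^{-1}(e^t-1)^{-1}$ at $t=0$. With $\zeta_R(0)=-\frac12$ it gives
$$
Y(0)=\frac16\Bigl(\alpha+\frac1\alpha\Bigr)-\frac32,\qquad
Y'(0)=2\zeta_B'(0;\alpha,1,1)+\frac16\Bigl(\alpha+\frac1\alpha\Bigr)\log\alpha,
$$
and the lemma follows.
\end{proof}

\begin{remark}\label{Rh}
Comparing Lemma~\ref{L3} with~\eqref{z0h} gives $h(\alpha)+2h(\frac12)=\frac1{12}(\frac1\alpha-\alpha)+\frac14$. Setting $\alpha=\frac12$ yields $h(\frac12)=\frac18$, and then~\eqref{h}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{T}]
By scaling we may take $S=1$. Proposition~\ref{PU} shows that the two sides of~\eqref{main} differ by $\sum_jV(a_j)$ for some function $V$ on $(0,1)$. It suffices to verify~\eqref{main} for $a=(\alpha,\frac12,\frac12)$. Indeed, then $V(\alpha)+2V(\frac12)=0$ for all $\alpha$, so $V(\frac12)=0$ and $V\equiv0$.

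Put $\ell=\log\frac\alpha{2\pi}$. The duplication formula $\gamma(\frac\alpha2)=2^{1-2\alpha}\gamma(\alpha)\gamma(\frac{1-\alpha}2)$ reduces~\eqref{cj} to
$$
c_1=\frac\ell2+(1-2\alpha)\log2,\qquad c_2=c_3=\frac\ell2 .
$$
Since $Z$ has a finite limit at $0$, \eqref{Lam} shows that $\Lambda\to0$ as $\alpha\to0$. Integrating~\eqref{dLam} in $\alpha$ therefore gives $\Lambda=\frac12\alpha\ell+(\alpha-\alpha^2)\log2-\alpha$. Hence
$$
P=-\frac1{12}\Bigl(\alpha+\frac1\alpha+3\Bigr)\ell-\frac{(\alpha-1)^2}{6\alpha}\log2+\frac\alpha3 .
$$
Next,
$$
\zeta_B(s;\tfrac12,1,1)=2^s\sum_{k\geq1}\lfloor k/2\rfloor k^{-s}=\tfrac12\bigl(2^s\zeta_R(s-1)-(2^s-1)\zeta_R(s)\bigr),
$$
so that $\mathcal C(-\frac12)=-\zeta_R'(-1)-\frac16\log2+\frac1{24}$. With these values and $|\beta|=\alpha-2$, the right hand side of~\eqref{main} becomes
$$
-2\zeta_B'(0;\alpha,1,1)+\frac\alpha4-\frac1{12}\Bigl(\alpha+\frac1\alpha+3\Bigr)\ell-\frac12\log\alpha-\log2\pi .
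$$
This equals~\eqref{fam}.
\end{proof}

\section{Liouville action}\label{Liou}

\begin{proof}[Proof of Proposition~\ref{PL}]
The two coordinates are related by $z=(1+y)/(1-y)$, so $|z_j|\sim2^{\epsilon_j}|y-p_j|$ at $p_j$. With~\eqref{as} this gives the formula for $\varphi_j$.

For $\mathcal S$ we vary the angles, as in~\cite{ZZ}. The Liouville equation $-\nabla^2\varphi=Ke^{2\varphi}$, the identity~\eqref{mean}, and Green's formula give
\begin{align*}
\frac d{d\tau}\Bigl(K\int\varphi\,dA\Bigr)&=\int_\C\bigl(\dot\varphi\,\nabla^2\varphi-\varphi\,\nabla^2\dot\varphi\bigr)\,d^2y\\
&=2\pi\sum_j(\varphi_j\dot\beta_j-\beta_j\dot\varphi_j)-4\pi\dot\varphi_\infty .
\end{align*}
The remainders in the expansions of $\varphi$ and $\dot\varphi$ at $p_j$ do not affect the boundary terms, because their gradients are $O(|y-p_j|^{\eta-1})$ by interior estimates for the Poisson equation. It follows that $\partial_{a_j}\mathcal S=4\pi(\varphi_j-\frac12)$. By~\eqref{dLam}, the two sides of the second equality in~\eqref{SL} differ by a constant.

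To find the constant, take $\sigma_0=0$. Then $\varphi=\sum_j\beta_j\log|y-p_j|+\varphi_\infty$, so $\mathcal S=4\pi\beta_1\beta_3\log2$. Also $\Lambda=0$ and $\frac12\sum_j\epsilon_j(a_j^2-1)=\beta_1\beta_3$. So the constant is zero.

Finally, when~\eqref{SL} is substituted into $\mathcal S-\pi\log\mathcal H$, the terms with $\log2$ cancel and leave $-12\pi P$.
\end{proof}

\section{Stationary points of determinant}\label{Stat}

\begin{proof}[Proof of Corollary~\ref{CS}]
The right hand side of~\eqref{main} is smooth and symmetric in $a_1,a_2,a_3$. At a point with $a_1=a_2=a_3$ its gradient is therefore normal to the plane $|\beta|=\mathrm{const}$. By~\eqref{z0}, the Hessian of $\zeta(0)$ is the positive definite matrix $\operatorname{diag}(a_j^{-3}/6)$. For all small $S$, the term $-\zeta(0)\log S$ thus makes the Hessian of $\log\det\Delta^S$ positive definite at that point.
\end{proof}

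\appendix
\section{Appendix: An integral formula for the metric}\label{App}

We use the complex beta integral, a case of the composition formula for Riesz kernels~\cite[Chapter I]{Lan}: for $x,x'>0$ with $x+x'<1$,
\begin{equation}\label{beta}
\int_\C|w|^{2x-2}|w-1|^{2x'-2}\,d^2w=\pi\gamma(x)\gamma(x')\gamma(1-x-x').
\end{equation}

\begin{proposition}\label{PM}
For $a\in\mathcal A$, the metric $g=e^{2\phi}|dz|^2$ is given by
\begin{gather*}
e^{\phi}=\frac{N|z|^{a_1-1}|z-1|^{a_2-1}}{J(z)},\\
J(z)=\int_\C|w-z|^{2\sigma_0}|w|^{2\sigma_1-2}|w-1|^{2\sigma_2-2}\,d^2w .
\end{gather*}
This expression is holomorphic in $a$ near each point of $\mathcal A$, and~\eqref{as} holds locally uniformly for such complex $a$. In particular, by Cauchy's estimates, \eqref{as} may be differentiated in $a$.
\end{proposition}

\begin{proof}
The integral converges because $\sigma_0>-1$ and $\sigma_1,\sigma_2,\sigma_3>0$. It is positive, smooth in $z\neq0,1$, and holomorphic in $a$. The substitutions $w\mapsto1-w$ and $w\mapsto1/w$ show that in the coordinate $z_j$ the metric is given by the same formula, with the indices $1$ and $j$ exchanged. So it is enough to prove~\eqref{as} at $z=0$.

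By~\eqref{beta}, $J(0)=\pi\gamma(a_1)\gamma(\sigma_2)\gamma(\sigma_3)=Ne^{-c_1}$. The disk $|w|\leq2|z|$ contributes $O(|z|^{2a_1})$ to $J(z)-J(0)$, by scaling. Outside it,
$$
|w-z|^{2\sigma_0}=|w|^{2\sigma_0}\bigl(1+O(|z/w|^\eta)\bigr),\qquad 0<\eta<\min(1,2a_1).
$$
Hence $J(z)=J(0)+O(|z|^\eta)$, which is~\eqref{as}. The same estimates hold for complex $a$, with real parts in the exponents.

To find the curvature, we claim that $D:=JJ_{z\bar z}-J_zJ_{\bar z}$ satisfies
\begin{equation}\label{D}
D=\pi\sigma_0N^2|z|^{2a_1-2}|z-1|^{2a_2-2}.
\end{equation}
By analyticity in $a$ we may assume $\sigma_0>0$. Then $J$ can be differentiated twice under the integral sign. Let $\omega$ be its integrand, and let
$$
L=z(1-z)\partial_z^2+\bigl((1-a_1)(1-z)-(1-a_2)z\bigr)\partial_z+\sigma_0\sigma_3 .
$$
Direct differentiation gives Euler's identity
$$
L\omega=\sigma_0\,\partial_w\Bigl(\frac{w(1-w)}{w-z}\,\omega\Bigr).
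$$
Integrate it over $w$. The boundary terms at $w=z,0,1,\infty$ vanish because $\sigma_0,\sigma_1,\sigma_2,\sigma_3>0$. So $LJ=0$, and hence also $LJ_{\bar z}=0$. The Wronskian of these two solutions is $D$, so
$$
\partial_zD=\Bigl(\frac{a_1-1}z+\frac{a_2-1}{z-1}\Bigr)D .
$$
As $D$ is real, this proves~\eqref{D} up to a constant factor. To find the factor, let $z\to0$ and substitute $w=zv$ in the region $|w|<\frac12$. Since $0<a_1<1$, \eqref{beta} gives
$$
J_{z\bar z}\sim\pi\sigma_0^2\,\gamma(\sigma_0)\gamma(\sigma_1)\gamma(1-a_1)\,|z|^{2a_1-2},
$$
while $J_z=O\bigl((1+|z|^{2a_1-1})\,\bigl|\log|z|\bigr|\bigr)=o(|z|^{a_1-1})$. Multiplying by $J(0)$ and using $\gamma(a_1)\gamma(1-a_1)=1$, we get the factor $\pi\sigma_0N^2$, as claimed.

By~\eqref{D}, the curvature is $-4e^{-2\phi}\phi_{z\bar z}=4e^{-2\phi}D/J^2=4\pi\sigma_0$. The Gauss--Bonnet formula~\cite{Tr91} says that the total curvature is $2\pi(|\beta|+2)=4\pi\sigma_0$. So the area is one for $\sigma_0\neq0$, and by continuity also for $\sigma_0=0$. By uniqueness, the metric is $g$.
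\end{proof}

\end{document}
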